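\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\La}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sR}{{}^*\mathbb{R}}
\newcommand{\eq}{^{\mathrm{eq}}}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem*{main}{Main result}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{nonexmpl}[thm]{Non-Example}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

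\title[Exact classes, regularity and bounded 4-types]{Multidimensional exact classes, regularity\\ and a converse to the theorem on bounded 4-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wolf proved that finite structures with boundedly many 4-types form a polynomial exact class. We reach this conclusion from a hypothesis that makes no mention of automorphisms: for every finite relational language $\La$ there is $k$ such that the finite $k$-regular $\La$-structures form a polynomial exact class in $\La$, with integer coefficients. These structures turn out to be homogeneous. We deduce a converse to Wolf's theorem for classes with homogenisable ultraproducts. We also prove the conjecture of Anscombe, Macpherson, Steinhorn and Wolf that a homogeneous structure in a finite relational language is elementarily equivalent to an ultraproduct of an exact class only if it is stable. The classification of finite simple groups is not used.
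\end{abstract}

\maketitle

\section{Introduction}

Multidimensional exact classes were introduced by Anscombe, Macpherson, Steinhorn and Wolf \cite{amsw,wolf}. They are classes of finite structures in which the members of a definable family have boundedly many sizes, and these sizes can be told apart by formulas. Let $\C(\La,d)$ be the class of finite $\La$-structures with at most $d$ 4-types, that is, at most $d$ orbits on 4-tuples. The main theorem of \cite{wolf}, in the corrected form given in Theorem 4.1.2 of \cite{amsw}, says that for finite $\La$ the class $\C(\La,d)$ is a polynomial exact class after an expansion of the language that preserves automorphism groups. Its proof rests on the structure theory of Cherlin and Hrushovski \cite{ch}, and so on the classification of finite simple groups.

The number 4 cannot be lowered (Non-Example \ref{three}). We ask instead whether symmetry has to be assumed at all. A finite relational structure is \emph{$k$-regular} if the number of ways of extending a tuple of length at most $k$ by one point of prescribed quantifier-free type depends only on the quantifier-free type of the tuple. This is purely a counting condition. For graphs, $2$-regularity in this sense is strong regularity.

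\begin{main}[Theorems \ref{short} and \ref{full}]
For every finite relational language $\La$ there is $k$ such that the class $\Reg(\La,k)$ of all finite $k$-regular $\La$-structures is a polynomial exact class in $\La$ itself. The measuring polynomials of a formula $\varphi(\bar x,\bar y)$ have integer coefficients and degree at most $l(\bar x)$. Moreover, every member of $\Reg(\La,k)$ is homogeneous, so that $\Reg(\La,k)\subseteq\C(\La,d)$ for some $d$.
\end{main}

Thus the bound on 4-types becomes part of the conclusion. This leads to a converse of Wolf's theorem: an exact class in a finite language whose infinite ultraproducts are homogenisable has boundedly many 4-types, and is automatically polynomial (Theorem \ref{converse}). We also show that a countably infinite homogeneous structure in a finite relational language is elementarily equivalent to an ultraproduct of an exact class if and only if it is stable (Theorem \ref{conj}). This answers the first question in \S\,5 of \cite{wolf} and proves the corresponding conjecture of \cite{amsw}.

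The conjecture was proved in \cite{amsw} for graphs and for some further examples, such as the random tournament. That $5$-regular graphs are homogeneous is due to Cameron \cite{cameron} and, independently, Gol'fand. Heinrich, Schneider and Schweitzer \cite{hss} classified the $5$-regular vertex-coloured graphs. These results depend on explicit classifications, which are not available for a general language. Our results have a limitation that should be stated at once: they do not cover the vector spaces and classical geometries in $\C(\La,d)$, and the converse for all $\aleph_0$-categorical ultraproducts remains open (Question \ref{q1}).

In \S\,2 we give definitions, set up counting in ultraproducts and collect examples. In \S\,3, the core of the paper, we show that an exact ultraproduct with quantifier elimination is $\aleph_0$-stable. In \S\,4 we return to finite structures and prove the results above. We close with open questions in \S\,5.

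Several ideas are borrowed. Logarithms of nonstandard sizes are used as dimensions as in \cite{hrushovski}. Lemma \ref{mixing} is in the spirit of Tao's algebraic regularity lemma \cite{tao2}. The use of hypergraph removal to amalgamate types follows Evans \cite{evans}. Bounding a rank by counting types of indiscernible sequences is an idea of Baldwin, Freitag and Mutchnik \cite{bfm}, who applied it to simple theories. For standard model theory, including the Ryll-Nardzewski Theorem, see \cite{tz}.

\section{Exact classes and exact ultraproducts}

\subsection{Basic definitions}

\begin{defn}[Exact class, \cite{amsw,wolf}]
A class $\C$ of finite $\La$-structures is \emph{exact} if for every formula $\varphi(\bar x,\bar y)$ the pairs $(M,\bar a)$, with $M\in\C$ and $\bar a\in M^{l(\bar y)}$, can be divided into finitely many parts, each defined by a parameter-free formula in $\bar y$, so that on each part $|\varphi(M,\bar a)|$ is a function of $M$ alone. These are the \emph{measuring functions}.

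The class is \emph{polynomial exact} if there are also formulas $\delta_1,\ldots,\delta_s$, and tuples $\bar a_1,\ldots,\bar a_s$ in each $M\in\C$, such that all measuring functions can be taken to be rational polynomials in the numbers $X_j(M):=|\delta_j(M,\bar a_j)|$.
\end{defn}

\begin{defn}[Regularity]
Let $\La$ be finite and relational. A finite $\La$-structure $M$ is \emph{$k$-regular} if $|\theta(M,\bar a)|=|\theta(M,\bar b)|$ whenever $\theta(x,\bar y)$ is quantifier-free, $l(\bar y)\leq k$, and $\bar a,\bar b$ have the same quantifier-free type. A finite or countable $\La$-structure is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism.
\end{defn}

\begin{defn}[Homogenisability]
Let $\La$ be finite, and let $\Delta$ be a finite set of $\La$-formulas which includes the unnested atomic formulas, up to renaming variables. We write $M^\Delta$ for the relational structure on $M$ with one relation for each member of $\Delta$. It has the same definable sets and automorphisms as $M$. We call $M$ \emph{homogenisable} if the theory of some $M^\Delta$ has quantifier elimination.
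\end{defn}

A definable set $D$ in an ultraproduct of finite structures is internal, so it has a size $|D|$ in the corresponding ultrapower $\sR$ of the reals.

\begin{defn}[Exact ultraproduct]
An infinite ultraproduct $\U$ of finite structures is \emph{exact} if, for every formula $\varphi(\bar x,\bar y)$, the size $|\varphi(\U,\bar b)|$ depends only on the type of $\bar b$.
\end{defn}

By {\L}o\'s's theorem, every infinite ultraproduct of an exact class is exact.

\subsection{Useful lemmas}\label{useful}

\begin{lem}\label{limit}
Let $\La$ be finite and relational, and let $M_i$ be a finite $i$-regular $\La$-structure for each $i<\omega$, with $|M_i|\to\infty$. Then every non-principal ultraproduct $\U$ of the $M_i$ is exact and has quantifier elimination.
\end{lem}

\begin{proof}
For quantifier-free $\theta(x,\bar y)$, the size $|\theta(\U,\bar b)|$ depends only on the quantifier-free type of $\bar b$. Hence so does the truth of $\exists x\,\theta(x,\bar b)$. There are finitely many such types, so quantifier elimination follows. This gives exactness for one object variable. The general case follows by induction, fibring over the first variable and summing over its finitely many possible types over $\bar b$.
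\end{proof}

\emph{For the rest of \S\,\ref{useful} and throughout \S\,3, $\La$ is a finite relational language with arities at most $r$, where $r\geq2$, and $\U$ is an exact ultraproduct with quantifier elimination in $\La$.}

Then $\U$ has an $\aleph_0$-categorical theory and is $\aleph_0$-saturated. We work in $\U\eq$. Parameter sets are always finite, and we identify them with tuples and tuples with elements. The \emph{locus} $\loc(a/C)$ is the set of realisations of the type of $a$ over $C$. Loci are definable, and every $C$-definable set is a finite union of loci over $C$.

Exactness passes to $\U\eq$. Indeed, the classes of a $\varnothing$-definable equivalence relation have finitely many sizes $n_j$, and the union of the classes of size $n_j$ is $\varnothing$-definable. So the size of a definable set of classes has the form $\sum_j|D_j|/n_j$, with the $D_j$ real and uniformly definable. Also, imaginary parameters of the same type have real representatives of the same type.

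In particular, a $C$-definable map from one locus over $C$ onto another has fibres of equal size. A function from a $C$-definable set to $\sR$ is \emph{$C$-invariant} if it is constant on each locus over $C$. Such a function is internal and takes finitely many values. By exactness, summing a $C$-invariant function over some of its variables gives a $C$-invariant function. We write $\E$ for averages and $\mu$ for density in the ambient set.

The notation $u=O(w)$ means that $|u|\leq Kw$ for some standard $K$, and $u=o(w)$ means that $|u|\leq\varepsilon w$ for every standard $\varepsilon>0$. We call $u$ \emph{bounded} if $u=O(1)$, and a density \emph{appreciable} if it is not $o(1)$. The standard part is denoted by $\st$. Put
\[
H(a/C):=\log|\loc(a/C)|,\qquad I(a;B/C):=H(a/C)-H(a/BC).
\]
Since fibres have equal size, $H(ab/C)=H(a/C)+H(b/Ca)$. It follows that $I$ is non-negative, symmetric and monotone in its first two arguments, and that
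\[
I(ab;B/C)=I(a;B/C)+I(b;B/Ca).
\]
As $\loc(a/C)$ is a finite union of loci over $BC$, it contains some $a'$ with $I(a';B/C)$ bounded. We call this property \emph{extension}.

We need three facts about finite sets. They apply to internal sets by {\L}o\'s's theorem.

\begin{fact}[Frankl--Wilson \cite{fw}]\label{fw}
A family of subsets of an $N$-element set whose pairwise intersections have at most $s$ sizes has at most $\sum_{i\leq s}\binom Ni\leq(N+1)^s$ members.
\end{fact}

\begin{fact}[Hypergraph removal, Corollary 1.14 in \cite{tao1}]\label{removal}
For $k\geq r$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let $V$ be finite, let $E_S\subseteq V^S$ for each $r$-subset $S$ of $\{1,\ldots,k\}$, and let $T:=\{\bar a\in V^k:\bar a_S\in E_S\text{ for all }S\}$. If $\mu(T)\leq\delta$, then there are sets $N_S\subseteq E_S$, of density at most $\varepsilon$ in $V^S$, such that every $\bar a\in T$ has $\bar a_S\in N_S$ for some $S$.
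\end{fact}

\begin{fact}[Box inequality, see \cite{gowers}]\label{box}
For $V$ finite and $F\colon V^{r+1}\to\mathbb R$ put
\[
\square F:=\E_{z_0^0,z_0^1,\ldots,z_r^0,z_r^1\in V}\prod_{\omega\in\{0,1\}^{r+1}}F(z_0^{\omega_0},\ldots,z_r^{\omega_r}).
\]
If $u_0,\ldots,u_r\colon V^{r+1}\to[-1,1]$ and $u_i$ does not depend on the variable $z_i$, then
\[
|\E(Fu_0\cdots u_r)|^{2^{r+1}}\leq\square F.
\]
\end{fact}

\begin{lem}\label{few}
Let $Y$ be $C$-definable with $|Y|\geq2$, and let $a$ be the canonical parameter of a definable subset of $Y$. Then $H(a/C)=O(\log|Y|)$.
\end{lem}

\begin{proof}
The elements of $\loc(a/C)$ code distinct subsets of $Y$. The size of the intersection of two of these subsets is a $C$-invariant function of their codes, so it takes finitely many values. Apply Fact \ref{fw}.
\end{proof}

\begin{lem}\label{em}
For each sort of $\U\eq$ and each $C$, the $C$-indiscernible sequences $(b_i)_{i<\omega}$ in that sort realise only finitely many types over $C$.
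\end{lem}

\begin{proof}
Fix a real set $C'$ with $C\subseteq\dcl(C')$, and choose real representatives $a_i$ of the $b_i$. Ramsey's theorem and saturation give a $C'$-indiscernible sequence $(a'_i)$ whose image in the given sort has the same type over $C$ as $(b_i)$. By quantifier elimination, the type of $(a'_i)$ over $C'$ is determined by the type of its first $r$ terms.
\end{proof}

\subsection{Examples and non-examples}

\begin{exmpl}
A finite homogeneous structure is $k$-regular for every $k$. On the other hand, every $r$-uniform hypergraph is $(r-2)$-regular, so the number $k$ in the main result must depend on the language.
\end{exmpl}

\begin{nonexmpl}\label{three}
A bound on 3-types does not imply exactness. Fix a linear order on $\mathbb F_q\setminus\{0,1\}$. On the projective line over $\mathbb F_q$, let $R(a,b,c,x,y)$ say that the cross-ratio of the distinct points $a,b,c,x$ precedes that of the distinct points $a,b,c,y$. The 3-transitive group $\mathrm{PGL}_2(q)$ preserves $R$, so there are at most five 3-types. But as $y$ varies, the number of solutions $x$ takes $q-2$ values.
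\end{nonexmpl}

\begin{nonexmpl}
The expansion of the language in Wolf's theorem cannot be omitted. Equivalence relations with two classes, of sizes $i$ and $2i$, have boundedly many 4-types. Their infinite ultraproducts have a single 1-type but classes of different sizes, and so are not exact.
\end{nonexmpl}

\section{Exactness and stability}

The aim of this section is Theorem \ref{stable}, which says that $\U$ is $\aleph_0$-stable. We first show that every locus becomes pseudorandom once a small quotient is named. We then prove a zero--one law for such loci, and finally derive a bound on chains of definable sets.

\subsection{Mixing loci}

Fix an unbounded integer $n$. For $u\in\sR$ put
\[
v(u):=\st\left(\frac{-\log|u|}{\log n}\right)\in\mathbb R\cup\{\pm\infty\},\qquad v(0):=\infty.
\]
The value of $v$ on a finite sum of non-negative terms is the least of its values on the terms. We call $u$ \emph{negligible} if $v(u)>0$, and a non-negative integer $m$ \emph{small} if $v(m)\geq0$. Small integers are closed under sums and products.

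\begin{defn}[Mixing]
A locus $Y$ over $C$ is \emph{mixing over $C$} if the following holds. Let $Z$ be non-empty and $C$-definable, and let $h\colon Z\times Y\to[-2,2]$ be $C$-invariant with $\E_yh(z,y)=0$ for all $z$. Then there is a negligible $\theta$ such that
\[
\E_y\bigl(\E_z\,u(z)h(z,y)\bigr)^2\leq\theta\qquad\text{for all internal }u\colon Z\to[-1,1].
\]
\end{defn}

\begin{lem}\label{mixing}
For all $b$ and $C$ there is $e\in\dcl(Cb)$ such that $|\loc(e/C)|$ is small and $\loc(b/Ce)$ is mixing over $Ce$.
\end{lem}

\begin{proof}
Let $Y:=\loc(b/C)$. The $C$-invariant $Y\times Y$ matrices form an algebra of standard finite dimension over $\sR$. Let $\mathcal J$ be the subspace of those of small rank. It contains the all-ones matrix and is closed under transposition, matrix products and entrywise products.

Take a basis $K_1,\ldots,K_s$ of $\mathcal J$ and put $Q:=\sum_jK_jK_j^{\mathsf T}\in\mathcal J$. As $Y$ is a locus, all diagonal entries of $Q$ have the same value $q_0$. Write $y\sim y'$ if $Q(y,y')=q_0$. Since
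\[
2q_0-2Q(y,y')=\sum_j\sum_{w\in Y}\bigl(K_j(y,w)-K_j(y',w)\bigr)^2,
\]
we have $y\sim y'$ if and only if rows $y$ and $y'$ agree in every member of $\mathcal J$. So $\sim$ is a $C$-definable equivalence relation. Its $0/1$ matrix is an entrywise polynomial in $Q$, because $Q$ takes finitely many values, and hence lies in $\mathcal J$. The rank of this matrix is the number of classes, which is therefore small. Let $e$ be the canonical parameter of the class $Y_e$ of $b$. Then $Y_e=\loc(b/Ce)$ and $|\loc(e/C)|$ is the number of classes.

Now let $h\colon Z\times Y_e\to[-2,2]$ be as in the definition of mixing over $Ce$, and put $K(y,y'):=\E_zh(z,y)h(z,y')$. This matrix is $Ce$-invariant and positive semidefinite, it annihilates constant vectors, and $\tr K\leq4|Y_e|$. If $\lambda$ is its largest eigenvalue, then
\[
\E_y\bigl(\E_z\,u(z)h(z,y)\bigr)^2\leq\lambda/|Y_e|
\]
whenever $|u|\leq1$. We may assume that $\lambda>0$. The orthogonal projection $P_e$ onto the $\lambda$-eigenspace is a polynomial in $K$, so it is $Ce$-invariant. As $\lambda\rk P_e\leq4|Y_e|$, it suffices to show that $\rk P_e$ is not small.

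Two pairs from $Y_e$ with the same type over $C$ have the same type over $Ce$. So $P_e$ extends to a $C$-invariant matrix $P$ on $Y\times Y$ which vanishes on inequivalent pairs. The matrix $P^2-P$ is $C$-invariant and vanishes on $Y_e\times Y_e$ and on inequivalent pairs, so it is zero. Therefore
\[
\rk P=\tr P=|\loc(e/C)|\cdot\rk P_e.
\]
If $\rk P_e$ were small, then $P\in\mathcal J$, and so all rows of $P_e$ would be equal. Being symmetric, $P_e$ would be constant. Since it annihilates constant vectors it would be zero, a contradiction.
\end{proof}

\subsection{A zero--one law}

Apart from Lemma \ref{em}, the next lemma is the only place where we use the bound on arities.

\begin{lem}\label{dense}
Let $Y$ and $p\subseteq Y^k$ be loci over $C$, where $k\geq r$. Suppose that the projection $p_S$ has appreciable density in $Y^S$ for every set $S$ of $r$ coordinates.
\begin{enumerate}
\item[(i)] The density of $p$ in $Y^k$ is appreciable.
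\item[(ii)] If $k=(r+1)m$ and $F$ is a $C$-invariant function on $Y^k=(Y^m)^{r+1}$, then $F(p)^{2^{r+1}}=O(\square F)$, where $F(p)$ is the value of $F$ on $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a locus $V$ over $C$ of real tuples and a $C$-definable map $\pi$ from $V$ onto $Y$. Its fibres have equal size. We apply $\pi$ to tuples coordinatewise. Choose a real set $C'$ with $C\subseteq\dcl(C')$, and let $T$ be a largest locus over $C'$ inside $\pi^{-1}(p)$. It fills an appreciable fraction of $\pi^{-1}(p)$. The projection $\pi^{-1}(p)\to\pi^{-1}(p_S)$ has fibres of equal size, so $T_S$ fills at least the same fraction of $\pi^{-1}(p_S)$. Hence $T_S$ has appreciable density in $V^S$. By quantifier elimination,
\begin{equation}\label{cyl}
T=\{\bar a\in V^k:\bar a_S\in T_S\text{ for all $S$ of size }r\}.
\end{equation}

Suppose that $\mu(T)=o(1)$. Apply Fact \ref{removal} with a standard $\varepsilon>0$ such that $\binom kr\varepsilon<\mu(T_S)$ for all $S$. Each $N_S$ fills less than a fraction $1/\binom kr$ of $T_S$. Since the fibres of $T\to T_S$ have equal size, the preimages of the $N_S$ cannot cover $T$, a contradiction. So $\mu(T)$ is appreciable, and (i) follows.

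For (ii), note that any $r$ coordinates miss one of the $r+1$ blocks. So by \eqref{cyl} the indicator function of $T$ is a product $u_0\cdots u_r$ as in Fact \ref{box}. That fact gives
\[
|F(p)\mu(T)|^{2^{r+1}}\leq\square(F\circ\pi)=\square F.\qedhere
\]
\end{proof}

\begin{propn}[Zero--one law]\label{zeroone}
Let $Y$ be a locus which is mixing over $C$, with $|Y|\leq n$. If $D\subseteq Y$ is definable, with any parameters, then $D$ or $Y\setminus D$ has negligible density.
\end{propn}

\begin{proof}
Suppose not. Then the density $\rho$ of $D$ satisfies $v(\rho)=v(1-\rho)=0$. Let $X$ be the locus over $C$ of the canonical parameter of $D$, and let $D_x\subseteq Y$ be the set coded by $x\in X$. By Lemma \ref{few}, $\log|X|=O(\log n)$. Put $f(x,y):=1_{D_x}(y)-\rho$. This function is $C$-invariant and $|f|\leq1$. For every $x$ we have $\E_yf(x,y)=0$ and $\E_yf(x,y)^2=\rho(1-\rho)$.

For $\bar x\in X^t$ and $\bar y\in Y^k$ define the $C$-invariant functions
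\[
G(\bar x):=\E_y\prod_{i=1}^tf(x_i,y),\qquad F(\bar y):=\E_x\prod_{j=1}^kf(x,y_j).
\]
Expanding the powers gives
\begin{equation}\label{dual}
\E_{\bar y\in Y^k}F(\bar y)^t=\E_{\bar x\in X^t}G(\bar x)^k.
\end{equation}
The \emph{codimension} of a locus $q\subseteq X^t$ over $C$ is the non-negative real number $c(q):=v(\mu(q))$. We call $q$ \emph{linked} if $v(G(q))=0$. For even $t\geq2$ the diagonal is linked, because $\E_yf(x,y)^t\geq(\rho(1-\rho))^{t/2}$. Let $\alpha_t$ be the least codimension of a linked locus in $X^t$. For even $t$ and $k$, \eqref{dual} gives
\begin{equation}\label{moment}
v\bigl(\E_{Y^k}F^t\bigr)=\min_q\bigl(c(q)+k\,v(G(q))\bigr)\leq\alpha_t.
\end{equation}
There are finitely many $q$, so equality holds once $k$ is large enough in terms of $t$.

Mixing, applied with $h=f$ and $u=f(\cdot,y')$ for each $y'\in Y$, shows that $\E_{Y^2}F^2$ is negligible. So $\alpha_2>0$, by \eqref{moment}.

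\medskip
\emph{Claim 1. Let $t\geq2$ be even. For all sufficiently large even $k$ there is a locus $p\subseteq Y^k$ over $C$ which satisfies the hypothesis of Lemma \ref{dense} and has $v(F(p))=\alpha_t/t$.}

Take $k>r$ so large that $(k-r)\,v(G(q))>\alpha_t$ for every unlinked $q\subseteq X^t$. Then $\Lambda:=\E_{Y^k}F^t$ has $v(\Lambda)=\alpha_t$. Let $\nu$ be the probability distribution on $Y^k$ with density function $F^t/\Lambda$. We show that its marginals on $r$ coordinates are almost uniform.

Put $g(\bar x,y):=\prod_{i=1}^tf(x_i,y)$ and $h(\bar x,y):=g(\bar x,y)-G(\bar x)$. All these marginals have the density function
\[
w(y_1,\ldots,y_r)=\Lambda^{-1}\,\E_{\bar x}\Bigl[G(\bar x)^{k-r}\prod_{j=1}^rg(\bar x,y_j)\Bigr].
\]
Telescoping, and splitting $X^t$ into loci $q$, we obtain
\[
w-1=\sum_q\sum_{j=1}^r\frac{\mu(q)}{\Lambda}\,\E_{\bar x\in q}\Bigl[G(\bar x)^{k-j}\,h(\bar x,y_j)\prod_{l<j}g(\bar x,y_l)\Bigr].
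\]
If $q$ is unlinked, its terms are at most $2|G(q)|^{k-r}/\Lambda$ in absolute value, which is negligible. If $q$ is linked, then $v(\mu(q)/\Lambda)\geq0$. In this case we apply mixing with $Z=q$ and $u=G^{k-j}\prod_{l<j}g(\cdot,y_l)$. It shows that the average over $\bar x\in q$ has negligible mean square in $y_j$, uniformly in $y_1,\ldots,y_{j-1}$. Hence $\E|w-1|$ is negligible.

Since $Y^k$ contains finitely many loci over $C$, one of them, say $p$, has appreciable $\nu$-measure. Each $p_S$ has marginal measure at least $\nu(p)$, and so has appreciable density. By Lemma \ref{dense}(i), $\mu(p)$ is appreciable. Finally $F(p)^t\mu(p)=\Lambda\nu(p)$ gives $t\,v(F(p))=\alpha_t$. This proves Claim 1.

\medskip
\emph{Claim 2. For even $t\geq2$ we have $\alpha_t\geq t\alpha_2/2$.}

Take $k$ large enough for both $t$ and $2$, and let $p$ be given by Claim 1 for $t$. Then $F(p)^2\mu(p)\leq\E_{Y^k}F^2$ and $\mu(p)$ is appreciable, so $2\alpha_t/t\geq\alpha_2$. This proves Claim 2.

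\medskip
Now put $t:=2^r$ and $k:=(r+1)m$, where $m$ is even and large. Claim 1, with exponent $2$, gives a locus $p\subseteq Y^k$ with $v(F(p))=\alpha_2/2$. By Lemma \ref{dense}(ii),
\begin{equation}\label{lower}
v(\square F)\leq t\alpha_2.
\end{equation}
Let $\Omega:=\{0,1\}^{r+1}$. Its \emph{facets} are the sets $\Phi_{i,\epsilon}:=\{\omega:\omega_i=\epsilon\}$, each of size $t$. In the definition of $\square F$, expand the factor indexed by $\omega$ as an average over $x_\omega\in X$, and then average over the variables from $Y$. This gives
\[
\square F=\E_{\bar x\in X^\Omega}\prod_{i=0}^r\prod_{\epsilon\in\{0,1\}}G(\bar x_{\Phi_{i,\epsilon}})^m,
\]
in which every term is non-negative. We may assume that $m\,v(G(q))>t\alpha_2$ for every unlinked $q\subseteq X^t$. For $\bar x\in X^\Omega$ and $A\subseteq\Omega$ write $c(A)$ for the codimension of $\loc(\bar x_A/C)$, with $c(\varnothing)=0$. By \eqref{lower} we can choose $\bar x$ so that $c(\Omega)\leq t\alpha_2$ and the locus of $\bar x_\Phi$ is linked for every facet $\Phi$. By Claim 2, $c(\Phi)\geq t\alpha_2/2$ for every facet.

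For disjoint $A,A'\subseteq\Omega$ we have
\[
c(A\cup A')-c(A)-c(A')=\st\bigl(I(\bar x_A;\bar x_{A'}/C)/\log n\bigr)\geq0.
\]
For a pair of opposite facets, the bounds just obtained force this quantity to be zero. By monotonicity of $I$, it follows that
\[
c(A)=c(A\cap\Phi_{i,0})+c(A\cap\Phi_{i,1})\qquad\text{for all $A\subseteq\Omega$ and all $i$}.
\]
Using this for $i=0,\ldots,r$ in turn gives $c(\Omega)=\sum_\omega c(\{\omega\})$, which is zero because $X$ is a locus. But $c(\Omega)\geq c(\Phi_{0,0})\geq t\alpha_2/2>0$, a contradiction.
\end{proof}

The following consequence no longer refers to $n$. It says that any dependence is accounted for by a quotient of comparable logarithmic size.

\begin{cor}\label{quotient}
Let $C\subseteq B$ and let $b$ be arbitrary. There is a $C$-definable equivalence relation on $\loc(b/C)$ such that the canonical parameter $e$ of the class of $b$ satisfies
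\[
H(e/C)=O\bigl(1+I(b;B/C)\bigr)\qquad\text{and}\qquad I(b;B/Ce)=o(1).
\]
\end{cor}

\begin{proof}
There are finitely many $C$-definable equivalence relations on $\loc(b/C)$, and equality satisfies the second condition. Take one which is maximal under inclusion among those satisfying the second condition, and suppose that the first condition fails. Then $n:=|\loc(e/C)|$ is unbounded and $I(b;B/C)=o(\log n)$.

Apply Lemma \ref{mixing} to $e$ and $C$ with this $n$. We obtain $e'\in\dcl(Ce)$ such that $|\loc(e'/C)|$ is small and $\loc(e/Ce')$ is mixing over $Ce'$. We have
\[
I(e;B/Ce')\leq I(e;B/C)\leq I(b;B/C)=o(\log n),
\]
so $\loc(e/Be')$ has non-negligible density in $\loc(e/Ce')$. By Proposition \ref{zeroone} its complement has negligible density, and so $I(e;B/Ce')=o(1)$. Therefore
\[
I(b;B/Ce')=I(e;B/Ce')+I(b;B/Ce)=o(1).
\]
The $C$-definable map $b\mapsto e'$ thus induces a coarser equivalence relation satisfying the second condition. It has fewer than $n$ classes, contradicting maximality.
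\end{proof}

\subsection{Exact ultraproducts are stable}

Call a sequence $(b_i)_{i<\omega}$ \emph{free over $B$} if it is $B$-indiscernible and $I(b_i;b_{<i}/B)$ is bounded for each $i$. Every locus over $B$ contains such a sequence. Indeed, extension gives a sequence with the second property. This property depends only on types and passes to subsequences, so Ramsey's theorem and saturation apply.

\begin{lem}\label{coarse}
Let $C\subseteq B$, let $(b_i)$ be free over $B$, and suppose that $H(b_0/C)$ is unbounded. Then, for all sufficiently large $k$,
\[
H(b_k/Cb_{<k})-H(b_0/B)=o\bigl(H(b_0/C)\bigr).
\]
\end{lem}

\begin{proof}
Put $\ell:=H(b_0/C)$, $\sigma:=H(b_0/B)$ and $\sigma_k:=H(b_k/Cb_{<k})$. By indiscernibility the $\sigma_k$ are non-increasing, and by freeness $\sigma_k\geq\sigma-O(1)$ for each $k$. Let $a$ be the canonical parameter of $\loc(b_0/B)$. This set contains all the $b_i$, so
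\[
k\sigma_k\leq H(b_{<k}/C)\leq H(a/C)+H(b_{<k}/Ca)\leq H(a/C)+k\sigma.
\]
By Lemma \ref{few}, $H(a/C)=O(\ell)$. Hence $\st(\sigma_k/\ell)\to\st(\sigma/\ell)$ as $k\to\infty$.

In particular, $\st(\sigma/\ell)$ is determined by the type of $(b_i)$ over $C$. The same argument applies to a free sequence in $\loc(b'/B')$, for any $b'\in\loc(b_0/C)$ and any $B'\supseteq C$. So by Lemma \ref{em} the numbers $\st(H(b'/B')/\ell)$ form a finite set. This set contains every term of the convergent sequence $\st(\sigma_k/\ell)$, which is therefore eventually equal to its limit.
\end{proof}

\begin{lem}\label{fine}
The numbers $H(b/B)$, for $b\in\U$ and $B$ finite, fall into finitely many classes modulo bounded numbers.
\end{lem}

\begin{proof}
For each pair $(b,B)$ choose a sequence $(b_i)$ in $\loc(b/B)$ which is free over $B$. Put
\[
\sigma:=H(b/B),\qquad\sigma_k:=H(b_k/b_{<k}),\qquad\gamma_k:=1+|\sigma_k-\sigma|.
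\]
As before, the $\sigma_k$ are non-increasing and $\sigma_k\geq\sigma-O(1)$. So $\gamma_j=O(\gamma_k)$ for $j\geq k$.

\medskip
\emph{Claim. If $\gamma_k$ is unbounded, then $\gamma_j=o(\gamma_k)$ for all sufficiently large $j$.}

Let $C:=\{b_0,\ldots,b_{k-1}\}$ and $B':=B\cup C$. By freeness, $H(b_j/B')=\sigma+O(1)$ for $j\geq k$, and so $I(b_k;B'/C)=O(\gamma_k)$. Corollary \ref{quotient} gives a $C$-definable map $b_k\mapsto e_k$ with $H(e_k/C)=O(\gamma_k)$ and $I(b_k;B'/Ce_k)=o(1)$. For $j\geq k$ let $e_j$ be the image of $b_j$ under this map. The sequence $(e_j)_{j\geq k}$ is free over $B'$, by monotonicity of $I$, and $I(b_j;B'/Ce_j)=o(1)$, by indiscernibility. Hence
\begin{align*}
\sigma_j&\leq H(e_j/Ce_k\ldots e_{j-1})+H(b_j/Ce_j),\\
\sigma&=H(e_j/B')+H(b_j/Ce_j)+O(1).
\end{align*}
Subtracting gives
\[
\sigma_j-\sigma\leq H(e_j/Ce_k\ldots e_{j-1})-H(e_j/B')+O(1).
\]
The case $j=k$ shows that $H(e_k/C)$ is unbounded. By Lemma \ref{coarse}, the right-hand side is then $o(H(e_k/C))$, and hence $o(\gamma_k)$, for large $j$. This proves the claim.

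\medskip
It follows that for every $k$, whether or not $\gamma_k$ is bounded,
\begin{equation}\label{gap}
\gamma_k=O(1+\sigma_k-\sigma_j)\quad\text{and}\quad1+\sigma_k-\sigma_j=O(\gamma_k)\qquad\text{for all large }j.
\end{equation}
The $\sigma_k$ depend only on the type of $(b_i)$ over $\varnothing$. By \eqref{gap}, so does the order of magnitude of each $\gamma_k$, and so does the convex subgroup
\[
W:=\{w\in\sR:w=O(\gamma_k)\text{ for every }k\}.
\]
If two pairs give sequences of the same type, then their values of $\sigma$ differ by $O(\gamma_k)$ for every $k$, that is, by an element of $W$.

By Lemma \ref{em} only finitely many types occur. Convex subgroups are linearly ordered by inclusion, so we may fix a pair whose group $W$ is largest. Then all the numbers in the statement lie in finitely many cosets of $W$. The $\sigma_k$ of the fixed pair are among these numbers, so infinitely many of them lie in one coset. Choose indices $k<j$ among these, with $j$ large in terms of $k$. Then $1+\sigma_k-\sigma_j\in W$, so \eqref{gap} gives $\gamma_k=O(\gamma_j)$. By the claim, $\gamma_k$ is bounded. Hence $W$ is the group of bounded numbers.
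\end{proof}

\begin{thm}\label{stable}
An exact ultraproduct with quantifier elimination in a finite relational language is $\aleph_0$-stable.
\end{thm}

\begin{proof}
Since $\U$ is $\aleph_0$-saturated, Morley rank can be computed in $\U$. Suppose that $\U$ has Morley rank $\infty$. Every definable set of rank $\infty$ contains a locus of rank $\infty$, and splits into two definable sets of rank $\infty$. By Lemma \ref{fine} we can choose a locus $Y\subseteq\U$ of rank $\infty$, over some $C$, for which $\log|Y|$ is least modulo bounded numbers. Then $Y$ contains arbitrarily many disjoint loci $\loc(b/B)$ of rank $\infty$, with $B\supseteq C$. By minimality, $I(b;B/C)$ is bounded for each of them.

Only finitely many equivalence relations on $Y$ are $C$-definable. Let $N$ be the largest standard integer that is the number of classes of one of them. For each of the loci above, Corollary \ref{quotient} gives $e$ with $H(e/C)$ bounded, so that $|\loc(e/C)|\leq N$, and with $I(b;B/Ce)=o(1)$. Thus
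\[
|\loc(b/B)|\geq|\loc(b/Be)|\geq\tfrac12|\loc(b/Ce)|\geq|Y|/2N.
\]
So at most $2N$ of these loci can be disjoint, a contradiction.
\end{proof}

\section{Regular structures}

We now transfer Theorem \ref{stable} to finite structures. We first prove a short version of the main result, which asserts homogeneity. We then find the measuring polynomials, and finally prove the converse to Wolf's theorem. In \S\,\ref{shortsec} and \S\,\ref{fullsec}, $\La$ is finite and relational with arities at most $r$, where $r\geq2$, and \emph{type} means complete quantifier-free type.

\subsection{The main result, short version}\label{shortsec}

\begin{defn}
A \emph{tree of height $D$} in $M$ assigns to each binary string $s$ of length less than $D$ an atomic formula $\theta_s(x)$, with parameters from $M$, in such a way that every branch is realised. That is, for each binary string $(\eta_0,\ldots,\eta_{D-1})$ there is an element of $M$ which, for each $i<D$, satisfies $\theta_{(\eta_0,\ldots,\eta_{i-1})}$ if and only if $\eta_i=1$.
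\end{defn}

Since $\La$ is finite, the existence of a tree of height $D$ is expressed by a sentence. The next lemma is a standard argument with Shelah's 2-rank. We say that $A_0$ \emph{isolates} $p$ in a set $P$ of types if $p$ is the only member of $P$ extending $p|A_0$.

\begin{lem}\label{isolate}
Suppose that $M$ has no tree of height $D$. Let $A\subseteq M$, and let $P$ be a non-empty set of 1-types over $A$ that are realised in $M$. Then some $p\in P$ is isolated in $P$ by a set $A_0\subseteq A$ of size at most $Dr$.
\end{lem}

\begin{proof}
Define the rank of $P$ to be the greatest height of a tree, with parameters in $A$, in which every branch is consistent with a member of $P$. It is less than $D$. If $|P|\geq2$, some atomic formula splits $P$ into two non-empty parts. One part has smaller rank, since otherwise we could join two trees. Pass to this part and repeat. A single type remains after fewer than $D$ steps, each of which uses at most $r$ parameters.
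\end{proof}

\begin{lem}\label{local}
If a finite structure $M$ has no tree of height $D$ and is $(2D+1)r$-regular, then it is homogeneous.
\end{lem}

\begin{proof}
Let $g\colon A\to A'$ be an isomorphism between substructures, and write $N(p)$ for the number of realisations of a 1-type $p$. It suffices to show that $N(p)=N(gp)$ for every $p$ over $A$, since we can then extend $g$ one point at a time.

Let $P^+$ be the set of $p$ with $N(p)>N(gp)$, let $P^-$ be the set with $N(p)<N(gp)$, and suppose that $P:=P^+\cup P^-$ is non-empty. We claim that some $q\in P$ is isolated in $P$ by a set $A_2\subseteq A$ of size at most $(2D+1)r$.

By symmetry we may assume that $P^+\neq\varnothing$. Its members are realised in $M$, so Lemma \ref{isolate} gives $p\in P^+$ isolated in $P^+$ by some $A_0$. If no member of $P^-$ extends $p|A_0$, the claim holds. Otherwise apply Lemma \ref{isolate} to the images under $g$ of the members of $P^-$ extending $p|A_0$, which are realised in $M$. This gives one of these members, say $q$, isolated among them by some $A_1$. No member of $P$ other than $q$ and possibly $p$ extends $q|(A_0\cup A_1)$. Adding the parameters of an atomic formula on which $p$ and $q$ differ gives $A_2$, proving the claim.

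Summing over all extensions of $q|A_2$ to $A$, we get
\[
N(q|A_2)-N\bigl(g(q|A_2)\bigr)=N(q)-N(gq)\neq0.
\]
This contradicts regularity.
\end{proof}

\begin{thm}[Main result, short version]\label{short}
There are $D$ and $k\geq Dr$, depending only on $\La$, such that every finite $k$-regular $\La$-structure is homogeneous and has no tree of height $D$.
\end{thm}

\begin{proof}
Suppose that for every $i$ there is a finite $i$-regular structure $M_i$ with a tree of height $i$. Then $|M_i|\geq2^i$. By Lemma \ref{limit} and Theorem \ref{stable}, a non-principal ultraproduct of the $M_i$ is $\aleph_0$-stable. But it has trees of every finite height. By K\H{o}nig's lemma and compactness, some elementary extension has an infinite binary tree of consistent formulas, contradicting $\aleph_0$-stability.

So for some $D$, no finite $D$-regular structure has a tree of height $D$. Put $k:=(2D+1)r$ and apply Lemma \ref{local}.
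\end{proof}

\begin{rem}
In particular, trees in finite homogeneous $\La$-structures have bounded height. Rank bounds of this kind were obtained by Cherlin and Lachlan \cite{cl} using the classification of finite simple groups. The proof above does not use it.
\end{rem}

\subsection{The main result, full version}\label{fullsec}

\begin{thm}[Main result, full version]\label{full}
Let $k$ be as in Theorem \ref{short}. Then $\Reg(\La,k)$ is a polynomial exact class in $\La$. The measuring polynomials of $\varphi(\bar x,\bar y)$ can be taken to have integer coefficients and degree at most $l(\bar x)$.
\end{thm}

\begin{proof}
Let $\delta_1,\ldots,\delta_s$ list the types $\delta(x,\bar y)$ with $l(\bar y)\leq k$, each regarded as a single formula. In each $M\in\Reg(\La,k)$ choose $\bar a_j$ realising the $\bar y$-part of $\delta_j$ if possible, and arbitrarily otherwise. Put $X_j(M):=|\delta_j(M,\bar a_j)|$. By regularity this does not depend on the choice.

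Let $\bar a\in M^m$, where $m$ is arbitrary, and let $P$ be the set of 1-types over $\bar a$ that are realised in $M$. By repeated use of Lemma \ref{isolate}, we can enumerate $P$ as $p_1,p_2,\ldots$ so that $p_i$ is isolated in $\{p_i,p_{i+1},\ldots\}$ by a subtuple $A_i$ of $\bar a$ of length at most $k$. Then
\[
N(p_i)=N(p_i|A_i)-\sum_{j<i,\ p_j\supseteq p_i|A_i}N(p_j),
\]
and $N(p_i|A_i)$ is one of $X_1(M),\ldots,X_s(M)$. By induction, $N(p_i)$ is an integer linear form in these numbers. The enumeration and the $A_i$ can be chosen to depend only on $P$, viewed as a set of types in $x,\bar y$. So the linear form depends only on $p_i(x,\bar y)$ and on the set of $(m+1)$-types realised in $M$.

Now consider $\varphi(\bar x,\bar y)$, with $l(\bar x)=\ell\geq1$ and $l(\bar y)=m$. Divide the pairs $(M,\bar a)$ according to the type of $\bar a$, the set of $(\ell+m)$-types realised in $M$, and the set of those realised by solutions of $\varphi$. This is a finite partition defined by parameter-free $\La$-formulas. Since $M$ is homogeneous, $\varphi(M,\bar a)$ is a disjoint union of sets $q(M,\bar a)$, where $q$ runs through a list of realised types that extend the type of $\bar a$. The list is determined by the part containing $(M,\bar a)$. Choosing the coordinates $x_1,\ldots,x_\ell$ one at a time expresses $|q(M,\bar a)|$ as a product of $\ell$ of the linear forms found above, and these are also determined by the part. Summing over $q$ gives the required polynomial.
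\end{proof}

\subsection{The converse}

\begin{thm}\label{converse}
Let $\La$ be any finite language, and let $\C$ be a class of finite $\La$-structures whose infinite ultraproducts are all homogenisable. The following are equivalent:
\begin{enumerate}
\item[(i)] $\C$ is an exact class.
\item[(ii)] $\C$ is a polynomial exact class.
\item[(iii)] There is a finite $\Delta$ such that $M^\Delta$ is homogeneous for every $M\in\C$.
\end{enumerate}
If these hold, then $\C\subseteq\C(\La,d)$ for some $d$.
\end{thm}

\begin{proof}
Clearly (ii) implies (i). If (iii) holds, apply Theorem \ref{full} in the relational language given by $\Delta$, and translate the formulas back into $\La$. This gives (ii). Also, (iii) bounds the number of orbits on 4-tuples by the number of quantifier-free 4-types in that language.

Suppose that (i) holds and (iii) fails. Let $\Delta_0\subseteq\Delta_1\subseteq\cdots$ be finite sets exhausting the $\La$-formulas, and choose $M_i\in\C$ such that $M_i^{\Delta_i}$ is not homogeneous. Enlarging $\Delta$ preserves homogeneity of $M^\Delta$. Moreover, each finite structure becomes homogeneous for some $\Delta$, since its orbits are definable. As there are finitely many $\La$-structures of each size up to isomorphism, it follows that $|M_i|\to\infty$.

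Let $\U$ be a non-principal ultraproduct of the $M_i$, and choose $\Delta$ such that $\U^\Delta$ has quantifier elimination. Let $k$ be given by Theorem \ref{short} for the language of $\U^\Delta$. Since $\U$ is exact, sizes of definable sets in $\U^\Delta$ depend only on the quantifier-free types of the parameters. The definition of $k$-regularity involves finitely many formulas up to equivalence, so by {\L}o\'s's theorem almost all $M_i^\Delta$ are $k$-regular. They are therefore homogeneous. This is a contradiction once $\Delta_i\supseteq\Delta$.
\end{proof}

\begin{thm}\label{conj}
Let $M$ be a countably infinite homogeneous structure in a finite relational language. Then $M$ is elementarily equivalent to an ultraproduct of an exact class if and only if $M$ is stable.
\end{thm}

\begin{proof}
Such an ultraproduct is exact and, like $M$, has quantifier elimination. So $M$ is stable by Theorem \ref{stable}. The other direction is known: a stable $M$ is smoothly approximable, and its approximating substructures give the required class. See Proposition 3.2.1 and \S\,5 of \cite{wolf}, and \S\,4 of \cite{amsw}.
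\end{proof}

\section{Open questions}

The first question asks for the full converse of Wolf's theorem.

\begin{question}\label{q1}
Let $\C$ be an exact class in a finite language, and suppose that all its infinite ultraproducts have $\aleph_0$-categorical theories. Must $\C$ have boundedly many 4-types?
\end{question}

Theorem \ref{converse} gives a positive answer in the homogenisable case. A general proof would have to allow for exceptions to Proposition \ref{zeroone}, since a hyperplane in a symplectic space over $\mathbb F_2$ has density $\frac12$. The step of our argument that fails there is Lemma \ref{dense}, because of the relation $y_1+\cdots+y_k=0$.

\begin{question}
Can the random graph be interpreted in an ultraproduct of an exact class? Theorem \ref{stable} rules this out when the ultraproduct is homogenisable.
\end{question}

\begin{question}
How does the least $k$ in Theorem \ref{short} grow with $\La$? For graphs $k=5$ suffices \cite{cameron}. Our proof uses ultraproducts and gives no explicit bound.
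\end{question}

\end{document}
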